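\documentclass[10pt]{article}
\usepackage{hyperref}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\del}{\backslash}

\begin{document}

\title{A sharp bound for critically connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A theorem of Su states that every noncomplete $\ell$-critically $k$-connected graph satisfies $k\ge2\ell$. The graphs with $k=2\ell\ge6$ are known, but the corresponding problem for $k=2\ell+1$ was left open. In this paper we prove that every $\ell$-critically $k$-connected graph on more than $k+2$ vertices satisfies $3k\ge7\ell-2$, which is best possible for every $k\ge2$. It follows that for each $\ell\ge6$ there is exactly one noncomplete $\ell$-critically $(2\ell+1)$-connected graph. This uniqueness fails for each $\ell\le5$.
\end{abstract}

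\section{Introduction}

Let $\kappa(G)$ denote the connectivity of a graph $G$, where $\kappa(K_n)=n-1$. For integers $1\le\ell\le k$, we call $G$ {\it $\ell$-critically $k$-connected} if $\kappa(G\del X)=k-|X|$ for every set $X$ of at most $\ell$ vertices. These graphs were introduced by Maurer and Slater \cite{ms}. The complete graph $K_{k+1}$ has this property for every $\ell\le k$. For all other graphs we have the following bound, which was conjectured in \cite{ms} and proved by Su. A short proof was later found by Jord\'an \cite{jordan}.

\begin{theorem}[\cite{su88} and \cite{su93}]\label{thm:slater}
Every noncomplete $\ell$-critically $k$-connected graph satisfies $k\ge2\ell$.
\end{theorem}

The noncomplete graphs with $\ell=\lfloor k/2\rfloor$ are called {\it extremely critically connected}. For even $k$ they are described by the next theorem, which was conjectured by Mader \cite{mader} and proved by Kriesell and by Su, Yuan, and Zhao.

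\begin{theorem}[\cite{k00}, \cite{k06}, and \cite{syz}]\label{thm:even}
If $\ell\ge3$ then the only noncomplete $\ell$-critically $2\ell$-connected graph is the graph obtained from $K_{2\ell+2}$ by deleting a perfect matching.
\end{theorem}

The characterization for odd $k$ is left as an open problem in the survey of Kriesell \cite[Section 3]{survey}. The purpose of this paper is to obtain the odd counterpart of Theorem \ref{thm:even} in the exact range in which it is true, namely $\ell\ge6$. In fact, we determine all $\ell$-critically $k$-connected graphs with $3k\le7\ell-3$. Bounds on the order of $\ell$-critically $k$-connected graphs with large $\ell$ were studied earlier in \cite{k02}. Our bound is exact and requires no assumption on the size of $\ell$ or $k$.

Our main results are Theorem \ref{thm:main} and Theorem \ref{thm:odd}. We state them in the next section, where we also translate the problem into a covering problem in the complement. The remaining three sections treat graphs with $k+4$, $k+5$, and at least $k+6$ vertices. Besides the two theorems above, we use a domination theorem of McCuaig and Shepherd \cite{mcs}, a transversal theorem of Chv\'atal and McDiarmid \cite{cm}, and a theorem of Su \cite{su04} on fragments. Each is stated where it is needed.

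We end this section with some notation. Graphs are finite and simple unless stated otherwise. The number of vertices of a graph $H$ is denoted by $|H|$. We write $N_H(v)$ for the set of neighbors of $v$ and $N_H[v]$ for $N_H(v)\cup\{v\}$, and we omit the subscript when the graph is clear. A set $X$ {\it dominates} $v$ if it meets $N[v]$. A vertex of degree three is {\it cubic}.

A {\it biclique} of $H$ is the vertex set of a complete bipartite subgraph, not necessarily induced, in which both parts are nonempty. An {\it $s$-biclique} is a biclique with $s$ vertices. For $s\ge2$, let $\mathcal H_s$ be the class of graphs in which every biclique has at most $s$ vertices. This class is closed under taking subgraphs. Let $\tau_s(H)$ be the smallest size of a set of vertices that meets every $s$-biclique of $H$. Note that $\tau_s(H)\le\tau_s(H\del x)+1$ for every vertex $x$.

\section{On critically connected graphs}

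The following is our main theorem.

\begin{theorem}\label{thm:main}
If $G$ is $\ell$-critically $k$-connected and $|G|\ge k+3$ then $7\ell\le3k+2$. In addition, for every $k\ge2$ there exists such a graph with $\ell=\lfloor(3k+2)/7\rfloor$.
\end{theorem}

Since the graphs with at most $k+2$ vertices are easy to list, this theorem leads to a characterization.

\begin{theorem}\label{thm:odd}
Suppose $1\le\ell\le k$ and $3k\le7\ell-3$. Then a graph is $\ell$-critically $k$-connected if and only if it is $K_{k+1}$ or it is obtained from $K_{k+2}$ by deleting a matching with at least $\ell+1$ edges. In particular, if $\ell\ge6$ then the only noncomplete $\ell$-critically $(2\ell+1)$-connected graph is the graph obtained from $K_{2\ell+3}$ by deleting a matching with $\ell+1$ edges.
\end{theorem}

If $\ell\le5$ and $k=2\ell+1$ then $7\ell\le3k+2$, so Theorem \ref{thm:main} provides an $\ell$-critically $k$-connected graph with at least $k+3$ vertices. Hence the condition $\ell\ge6$ cannot be weakened. We do not classify the additional graphs that occur for $\ell\le5$.

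Our first lemma allows us to work entirely in the complement.

\begin{lemma}\label{lem:comp}
Let $1\le\ell\le k$ and $s\ge2$. Let $G$ be a graph on $k+s$ vertices and let $H$ be its complement. Then $G$ is $\ell$-critically $k$-connected if and only if $H\in\mathcal H_s$ and $\tau_s(H)\ge\ell+1$.
\end{lemma}

\noindent Proof. For any $T\subseteq V(G)$, the graph $G\del T$ is disconnected if and only if $V(G)\del T$ is a biclique of $H$. Hence $\kappa(G)\ge k$ if and only if $H\in\mathcal H_s$. Suppose this holds, and let $|X|\le\ell$. Then $\kappa(G\del X)\ge k-|X|$. Since $G\del X$ has at least $k-|X|+2$ vertices, equality holds if and only if $X$ is contained in a set $T$ of $k$ vertices such that $G\del T$ is disconnected. This says precisely that $X$ is disjoint from some $s$-biclique of $H$. \qed

\medskip
The next lemma explains the constant in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:three}
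Every $H\in\mathcal H_3$ satisfies $7\tau_3(H)\le3|H|$. Moreover, for every $n$ there exists $H\in\mathcal H_3$ with $|H|=n$ and $\tau_3(H)=\lfloor3n/7\rfloor$.
\end{lemma}

\noindent Proof. A graph belongs to $\mathcal H_3$ if and only if each of its components is a path or a cycle of length different from four. The value of $\tau_3$ is $\lfloor p/3\rfloor$ for a path on $p$ vertices and $\lceil p/3\rceil$ for a cycle on $p$ vertices. Since $\lceil p/3\rceil\le3p/7$ for $p=3$ and for all $p\ge5$, the inequality follows. For the second statement, write $n=7q+r$ with $0\le r\le6$. Take the disjoint union of $q$ copies of $C_7$ and a graph on $r$ vertices, which is a path if $r\le4$ and a cycle if $r\ge5$. \qed

\section{On bicliques with four vertices}

In this section we consider $\mathcal H_4$, which consists of the graphs with maximum degree at most three and with no $K_{2,3}$ subgraph. Let us call a 4-cycle a {\it square}. The 4-bicliques of such a graph are the closed neighborhoods of the cubic vertices and the vertex sets of the squares. We will reduce our problem to the following result of McCuaig and Shepherd.

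\begin{theorem}[\cite{mcs}]\label{thm:dom}
If a connected graph on $n\notin\{4,7\}$ vertices has minimum degree at least two, then some set of at most $2n/5$ vertices dominates all its vertices.
\end{theorem}

A dominating set need not meet every square. To overcome this difficulty we first delete a matching. Let $H\in\mathcal H_4$. An edge is {\it loose} if it belongs to no square. A {\it cluster} is a component of the union of all squares. Thus the clusters are disjoint, each has at least four vertices, and each vertex of a cluster is incident with at most one loose edge. A cluster is {\it bad} if all its vertices are cubic in $H$ and at least four of them are incident with loose edges.

\begin{lemma}\label{lem:matching}
Every $H\in\mathcal H_4$ has a matching $M$ of loose edges, each directed from a tail to a head, such that\\
\indent (i) \ each bad cluster contains exactly one tail, and there are no other tails;\\
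\indent (ii) \ each square has a vertex that is not covered by $M$.
\end{lemma}

\noindent Proof. Let $\Gamma$ be the multigraph whose vertices are the clusters and whose edges are the loose edges with both ends in clusters. Loops are allowed. Orient $\Gamma$ so that the indegree and outdegree of each vertex differ by at most one. For each bad cluster of positive outdegree, put one of its outgoing edges in $M$.

Every other bad cluster has degree at most one in $\Gamma$, so it sends at least three loose edges to vertices outside all clusters. Each of these vertices receives at most three edges. By Hall's theorem, we can choose one such edge for each of these clusters so that the outside ends are distinct. We direct the chosen edges away from their clusters and put them in $M$. Then $M$ is a matching and (i) holds.

Suppose $M$ covers all vertices of a square. Then this square is a cluster, and at least three of its four vertices are heads. It therefore has indegree at least three and outdegree at most one in $\Gamma$, a contradiction. \qed

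\begin{lemma}\label{lem:four}
Every $H\in\mathcal H_4$ satisfies $95\tau_4(H)\le39|H|$.
\end{lemma}

\noindent Proof. Let $M$ be given by Lemma \ref{lem:matching} and let $J$ be obtained from $H$ by deleting the edges of $M$. Then $H$ and $J$ have the same squares. In this proof, adjacency and domination refer to $J$. Let $D$ consist of the vertices that are cubic in $H$ or belong to a square. Every vertex of $D$ has degree at least two in $J$.

For each component $K$ of $J$, let $f(K)$ be the smallest size of a subset of $V(K)$ that meets all squares of $K$ and dominates all vertices of $K$ that are cubic in $H$. Then $\tau_4(H)\le\sum_K f(K)$. Let $g(K)$ be the smallest size of a subset of $V(K)$ that dominates $D\cap V(K)$.

\medskip\noindent{\bf Claim 1.} {\it $f(K)\le g(K)$.}

Among the sets of size $g(K)$ that dominate $D\cap V(K)$, let $X$ meet as many squares as possible. Suppose $X$ misses a square $Q=abcda$ of $K$. Then $a,b,c,d$ have third neighbors $a',b',c',d'$, respectively, which all belong to $X$. Since there is no $K_{2,3}$, we have $a'\ne c'$ and $b'\ne d'$.

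Suppose $aa'$ is not loose. By symmetry, we may assume that some square contains $a'a$ and $ab$. Since $a'\ne c'$, this square is $a'abb'a'$. Every square through $a'$ contains $a$ or $b'$, so $(X\del\{a'\})\cup\{a\}$ meets more squares than $X$. Hence this set fails to dominate some vertex of $D\cap V(K)$, which must be a third neighbor $a''$ of $a'$. In particular, $a''\notin X$ and $a''$ is adjacent to neither $a$ nor $b'$. Together with $a'\ne c'$, this implies $a''\notin V(Q)$. As $a''\notin X$, it also follows that $a''$ has no neighbor in $Q$. In the same way $b'$ has a third neighbor $b''$, and we have $b''\ne a''$.

We show that $a''$ and $b''$ are not adjacent. Otherwise, $X'=(X\del\{a',b'\})\cup\{a,b''\}$ dominates every vertex that $X$ does. A square that meets $\{a',b'\}$ and misses $\{a,b''\}$ would have to be $a''a'b'ba''$, which is impossible since $a''$ has no neighbor in $Q$. Thus $X'$ meets more squares than $X$, a contradiction. Now $a''$ is adjacent to none of $b,d,b''$, and so $a'a''$ is loose. By symmetry, $b'b''$ is loose.

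The same argument applies to each vertex of $Q$. We conclude that the vertices of the cluster containing $Q$ are those of $Q$, together with the vertices $z'$ for which $z\in V(Q)$ and $zz'$ is not loose. Each such $z'$ is cubic in $J$, has only one neighbor in $Q$, and is incident with a loose edge. Therefore this cluster is bad and all its vertices are cubic in $J$. This contradicts Lemma \ref{lem:matching}(i) and proves Claim 1.

\medskip\noindent{\bf Claim 2.} {\it If $f(K)>2|K|/5$ then $V(K)\subseteq D$, $|K|=7$, and $f(K)=3$.}

Suppose $V(K)\not\subseteq D$. Take eight disjoint copies of $K$ and, for each $v\in V(K)\del D$, add a cycle through the eight copies of $v$. The resulting graph is connected and has minimum degree at least two. The dominating set given by Theorem \ref{thm:dom} meets some copy of $K$ in at most $2|K|/5$ vertices, and these vertices dominate the vertices of $D$ in that copy. By Claim 1, this contradicts $f(K)>2|K|/5$.

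Thus $V(K)\subseteq D$, and Theorem \ref{thm:dom} and Claim 1 imply $|K|\in\{4,7\}$. Suppose $|K|=4$. Since no single vertex dominates $K$, it is a square. By Lemma \ref{lem:matching}(ii), one of its vertices is not cubic in $H$, and the opposite vertex shows that $f(K)=1$, a contradiction. Hence $|K|=7$. The smaller color class of a spanning tree of $K$ dominates $K$, so $f(K)\le3$. This proves Claim 2.

\medskip
Let us call $K$ {\it exceptional} if $f(K)>2|K|/5$.

\medskip\noindent{\bf Claim 3.} {\it If $K$ is exceptional then $M$ covers at least five vertices of $K$.}

By Claims 1 and 2, no two vertices dominate $K$. Suppose $K$ has two nonadjacent cubic vertices $v,w$. Then they have at least two common neighbors, and hence exactly two, say $a$ and $b$. Let $v'$ and $w'$ be their third neighbors and let $z$ be the seventh vertex. Since neither $\{v',w\}$ nor $\{v,w'\}$ dominates $K$, the vertex $z$ is adjacent to neither $v'$ nor $w'$. So $z$ is adjacent to both $a$ and $b$, which gives a $K_{2,3}$. Therefore the cubic vertices of $K$ are pairwise adjacent. Their number is even and $K\ne K_4$, so there are at most two of them.

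It remains to show that $M$ covers every vertex $y$ of degree two in $K$. Suppose it does not cover $y$. Then $y$ is not cubic in $H$, so it belongs to a square $Q$, as $y\in D$. At most two edges of $K$ leave $V(Q)$. The three vertices outside $Q$ induce a connected graph $R$, because otherwise $R$ would have two acyclic components, each sending at least two edges to $Q$. Let $r\in V(R)$ dominate $R$ and let $v$ be opposite to $y$ in $Q$. Then $\{v,r\}$ dominates every vertex of $K$ other than $y$.

Consider a square that avoids $v$. It meets both $Q$ and $R$, so it uses two edges between them. Then both cubic vertices of $K$ belong to $Q$ and all vertices of $R$ have degree two. Consequently, the square contains all of $R$, including $r$. We have shown that $f(K)\le2$, and this contradiction proves Claim 3.

\medskip
Let $e$ be the number of exceptional components. Each of them contains at most one cluster and thus at most one tail. By Claim 3, each contains at least four heads. By Lemma \ref{lem:matching}(i), there are at least $4e$ clusters, and at least $3e$ of them lie outside the exceptional components. It follows that $|H|\ge7e+12e=19e$. Now Claim 2 gives $\tau_4(H)\le(2|H|+e)/5\le39|H|/95$. \qed

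\section{On bicliques with five vertices}

We next consider $\mathcal H_5$, which consists of the graphs with maximum degree at most four and with no $K_{2,4}$ or $K_{3,3}$ subgraph. A {\it transversal} of a hypergraph is a set of vertices that meets every edge. We need the 5-uniform case of a theorem of Chv\'atal and McDiarmid.

\begin{theorem}[\cite{cm}]\label{thm:cm}
Every $5$-uniform hypergraph with $n$ vertices and $m$ edges has a transversal of size at most $(n+2m)/7$.
\end{theorem}

There may be too many 5-bicliques for this theorem to be useful directly, so we define a smaller hypergraph. Let $H\in\mathcal H_5$. A vertex is {\it full} if it has degree four. Two cubic vertices with the same neighbors are {\it twins}. A cubic vertex $y$ is a {\it partner} of a full vertex $v$ if $N(y)\subseteq N(v)$; note that $y$ and $v$ are then nonadjacent. Since there is no $K_{3,3}$, the neighborhood of a cubic vertex is contained in the neighborhood of at most one other vertex. Define $\phi(y)=v$ if $y$ is a partner of $v$, and $\phi(x)=x$ for every vertex $x$ that is not a partner. If a 5-biclique contained a partner of $v$ but not $v$, then adding $v$ would give a 6-biclique. Hence
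\begin{equation}\label{eq:phi}
\mbox{every 5-biclique that contains a vertex $x$ also contains $\phi(x)$.}
\end{equation}

A {\it unit} is either a full vertex or a pair of twins. Let $u(H)$ be the number of units. The units are disjoint, so $u(H)\le|H|$. With a pair of twins $\{y,y'\}$ we associate the 5-biclique $\{y,y'\}\cup N(y)$. With a full vertex $v$ we associate $N[v]$ and all the 5-bicliques $\{v,y\}\cup N(y)$, where $y$ is a partner of $v$. Any 5-biclique that is not associated with a unit consists of two full vertices and three common neighbors.

For a unit $U$, let $B(U)$ be the intersection of its associated bicliques. Note that $B(U)$ contains the vertices of $U$. If $U$ is a pair of twins, let $E(U)=B(U)$. If $v$ is full, let $E(v)$ consist of $B(v)$ and the partners of $v$. Each partner of $v$ is nonadjacent to exactly one vertex of $N(v)$, and these vertices are different for different partners. Thus $|E(U)|=5$ for every unit $U$. By (\ref{eq:phi}),
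\begin{equation}\label{eq:E}
x\in E(U)\quad\mbox{implies}\quad\phi(x)\in B(U).
\end{equation}
Let $\mathcal E(H)$ be the hypergraph on $V(H)$ with one edge $E(U)$ for each unit $U$. Parallel edges are allowed.

\begin{lemma}\label{lem:drop}
If $x$ belongs to $r$ edges of $\mathcal E(H)$ then $u(H\del\phi(x))\le u(H)-r$.
\end{lemma}

\noindent Proof. Let $z=\phi(x)$. By (\ref{eq:E}), we only need to show that every unit of $H\del z$ contains a unit $U$ of $H$ with $z\notin B(U)$. This is clear for a full vertex of $H\del z$, and for twins of $H\del z$ that are both cubic in $H$. In any other pair of twins of $H\del z$, exactly one vertex $v$ is adjacent to $z$, since there is no $K_{2,4}$. The other vertex $y$ is then a partner of $v$ in $H$, and $B(v)$ is contained in $\{v,y\}\cup N_H(y)$, which avoids $z$. \qed

\begin{lemma}\label{lem:seven}
Every $H\in\mathcal H_5$ satisfies $7\tau_5(H)\le|H|+2u(H)$.
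\end{lemma}

\noindent Proof. We use induction on $|H|$. If some vertex $x$ belongs to at least three edges of $\mathcal E(H)$, then the result follows from Lemma \ref{lem:drop} and the induction hypothesis for $H\del\phi(x)$. So we assume that every vertex belongs to at most two edges.

\medskip\noindent{\bf Claim.} {\it If two full vertices $v,w$ have a set $T$ of three common neighbors, then no other vertex has two neighbors in $T$.}

Let $P$ be the set of vertices other than $v,w$ with at least two neighbors in $T$. Each of them has exactly two, and every partner of $v$ or $w$ belongs to $P$. Call $z\in T$ {\it missed} if it is nonadjacent to some partner of $v$ or $w$. If $z\in T$ is not missed then $z\in B(v)\cap B(w)$, and hence $z$ belongs to no unit.

Let $p\in P$. The two neighbors of $p$ in $T$ have three common neighbors $v,w,p$. So either one of them is full or they are twins. In both cases one of them is missed. Thus every vertex of $P$ has a missed neighbor.

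Suppose $P\ne\emptyset$. Then some $z_1\in T$ is missed, say by a partner $y_1$. This partner has a missed neighbor $z_2$, which is missed by another partner $y_2$. The third vertex $z_3$ of $T$ is adjacent to $v,w,y_1,y_2$. So it is full, and therefore it is missed by a third partner. It follows that all three vertices of $T$ are full.

By symmetry, let $y_1$ be a partner of $v$. Let $i\in\{2,3\}$. If a partner $y$ of $z_i$ were nonadjacent to $v$, then it would be adjacent to $y_1$, contrary to $N(y_1)\subseteq N(v)$. Hence $v\in B(z_i)$. Now $v$ belongs to $E(v)$, $E(z_2)$, and $E(z_3)$. This contradiction proves the claim.

\medskip
The claim implies that the pairs $\{v,w\}$ of full vertices with three common neighbors are disjoint, and that their vertices have no partners. For each such pair, replace $E(v)$ and $E(w)$ by a single edge, which consists of the set $T$ of common neighbors and two new vertices. Each replacement adds two vertices and removes one edge. By Theorem \ref{thm:cm}, the resulting hypergraph has a transversal $X$ with $7|X|\le|H|+2u(H)$. We may assume that $X$ contains no new vertex, since a new vertex can be exchanged for a vertex of the corresponding set $T$.

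We verify that $\phi(X)$ meets every 5-biclique. For a biclique associated with a unit whose edge was not replaced, this follows from (\ref{eq:E}). Every other 5-biclique contains one of the sets $T$. It therefore meets $X$, and by (\ref{eq:phi}) it meets $\phi(X)$. \qed

\medskip
We now improve this bound by the usual greedy argument for transversals.

\begin{lemma}\label{lem:five}
Every $H\in\mathcal H_5$ satisfies $833\tau_5(H)\le321|H|$.
\end{lemma}

\noindent Proof. Let $c_3=\frac27$, $c_4=\frac{12}{17}c_3$, and $c_5=\frac{16}{21}c_4=\frac{128}{833}$. Write $n=|H|$ and $u=u(H)$. We prove for $r=3,4,5$, in this order, that every $H\in\mathcal H_5$ satisfies
\begin{equation}\label{eq:r}
n-\tau_5(H)\ge c_r(rn-u).
\end{equation}
For $r=3$ this is Lemma \ref{lem:seven}. For $r\in\{4,5\}$ we use induction on $n$, the case $n=0$ being trivial. If $5u\le(r-1)n$ then
\[
\frac{(r-1)n-u}{rn-u}\ge\frac{4(r-1)}{4r+1}=\frac{c_r}{c_{r-1}},
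\]
so (\ref{eq:r}) follows from the inequality for $r-1$. If $5u>(r-1)n$ then some vertex belongs to at least $r$ edges of $\mathcal E(H)$. By Lemma \ref{lem:drop}, there is a vertex $z$ with $u(H\del z)\le u-r$. Hence
\[
n-\tau_5(H)\ge(n-1)-\tau_5(H\del z)\ge c_r\bigl(r(n-1)-(u-r)\bigr)=c_r(rn-u).
\]
This proves (\ref{eq:r}). Taking $r=5$ and using $u\le n$, we obtain $\tau_5(H)\le(1-4c_5)n=321n/833$. \qed

\section{On larger bicliques}

In this section we treat all $s\ge6$ at once, and then we prove the main results. A {\it fragment} of a noncomplete graph $G$ is the vertex set of a union of at least one but not all components of $G\del T$, where $|T|=\kappa(G)$. The following theorem of Su settled another conjecture of Mader \cite{mader}.

\begin{theorem}[\cite{su04}]\label{thm:frag}
Every noncomplete $\ell$-critically $k$-connected graph has $2\ell+2$ pairwise disjoint fragments.
\end{theorem}

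Let $H\in\mathcal H_s$. A {\it side} of $H$ is one of the two parts of a complete bipartite subgraph on $s$ vertices in which both parts are nonempty. If $H$ has an $s$-biclique, then its sides are exactly the fragments of its complement. A side is {\it small} if it has at most $(s+1)/2$ vertices, and an {\it end} is a small side that contains no other side. Let $t(H)$ be the number of ends of $H$. The value of $s$ is kept fixed when we delete vertices.

Our plan is to delete vertices one at a time so that $t$ decreases faster than Theorem \ref{thm:frag} allows. Deleting a vertex may create new ends, but the next lemma shows that on average it creates at most one. Its proof begins with the standard uncrossing argument for fragments.

\begin{lemma}\label{lem:ends}
Let $H\in\mathcal H_s$ and $n=|H|>s$. Then $t(H)\le n$, and $H$ has a vertex $x$ such that
\[
t(H\del x)\le1+\frac{n-s-1}{n}\,t(H).
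\]
\end{lemma}

\noindent Proof. For a nonempty set $A$ of vertices, let $A^*$ be the set of vertices adjacent to every vertex of $A$. Since $H\in\mathcal H_s$, we have
\begin{equation}\label{eq:star}
|A|+|A^*|\le s\quad\mbox{whenever}\quad1\le|A|\le s.
\end{equation}
Moreover, $A$ is a side if and only if $A^*\ne\emptyset$ and $|A|+|A^*|=s$. The sides of $H\del x$ are the sides $F$ of $H$ with $x\notin F\cup F^*$.

\medskip\noindent{\bf Claim.} {\it If two small sides $F_1,F_2$ intersect then $F_1\cap F_2$ is a side.}

We have $|F_1\cup F_2|\le s$, $(F_1\cup F_2)^*=F_1^*\cap F_2^*$, and $(F_1\cap F_2)^*\supseteq F_1^*\cup F_2^*\ne\emptyset$. By (\ref{eq:star}),
\[
|F_1\cap F_2|+|(F_1\cap F_2)^*|\ge2s-|F_1\cup F_2|-|(F_1\cup F_2)^*|\ge s,
\]
which proves the claim.

\medskip
For each small side $F$, let $F^-$ be the union of the sides properly contained in $F$. The claim implies that the sets $F\del F^-$ are pairwise disjoint. In particular, the ends are disjoint and thus $t(H)\le n$.

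We count the pairs $(x,F)$ such that $F$ is an end of $H\del x$. If $F$ is an end of $H$ then there are exactly $n-s$ choices for $x$. Suppose $F$ is a small side but not an end of $H$, so that $F^-\ne\emptyset$. If $F$ is an end of $H\del x$, then $x\notin F\cup F^*$, while $x\in A^*$ for every side $A$ properly contained in $F$. Thus $x\in(F^-)^*\del F^*$. Since $F^*\subseteq(F^-)^*$, it follows from (\ref{eq:star}) that the number of choices for $x$ is at most
\[
(s-|F^-|)-(s-|F|)=|F\del F^-|.
\]
These sets $F\del F^-$ are disjoint from each other and from the ends of $H$, so their sizes add up to at most $n-t(H)$. Therefore $\sum_x t(H\del x)\le(n-s)t(H)+n-t(H)$, and the lemma follows by averaging. \qed

\begin{lemma}\label{lem:six}
Let $s\ge6$, $d\ge0$, and $\ell$ be integers, and let $k=2\ell+1+d$. If $k\ge7d+13$ then every $H\in\mathcal H_s$ on $k+s$ vertices satisfies $\tau_s(H)\le\ell$.
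\end{lemma}

\noindent Proof. Suppose $\tau_s(H)\ge\ell+1$. Let $H_0=H$ and, for $0\le j<k$, let $H_{j+1}$ be obtained from $H_j$ by deleting a vertex given by Lemma \ref{lem:ends}. Write $t_j=t(H_j)$. From $t_0\le k+s$ we obtain $t_1\le k$. Since $s\ge6$, we also have
\[
t_{j+1}\le1+\frac{k-j-1}{k-j+s}\,t_j\le1+\frac{k-j-1}{k-j+6}\,t_j.
\]
Consequently, the following holds for all integers $p,r$ and all $0\le j<k$.

\medskip
\noindent\makebox[9mm][r]{($*$)} \ {\it If $t_j\le p$ and $7p>r(k-j+6)$ then $t_{j+1}\le p-r$.}
\medskip

Let $a=\lceil3d/4\rceil$. Then $0\le a\le d$ and $11a\ge8d$. We also have $8a\le7d+3$, because $a=d$ if $d\le3$ and $8a\le6d+6$ in general. We apply ($*$) in three stages.

First, $k\ge13$ implies $7k>5(k+5)$, and so $t_2\le k-5$.

Second, for $0\le i<a$ we take $j=i+2$, $p=k-5-4i$, and $r=4$. This is allowed since
\[
7p-4(k-j+6)=3(k-17-8i)\ge3(k-9-8a)>0.
\]
We obtain $t_{a+2}\le k-5-4a$.

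Third, for $0\le i\le2(d-a)$ we take $j=a+i+2$, $p=k-5-4a-3i$, and $r=3$. This is allowed since
\[
7p-3(k-j+6)=4k-47-25a-18i\ge4k-47-36d+11a\ge5.
\]
With $m=2d-a+3$, we obtain $t_m\le k-6d+2a-8$.

Let $h=\ell+1-m$. Then $2h=k-5d+2a-5\ge8$ and $\tau_s(H_m)\ge h$. By Lemma \ref{lem:comp} and Theorem \ref{thm:frag}, the graph $H_m$ has $2h$ pairwise disjoint sides. Every small side contains an end, so at least $2h-t_m\ge d+3$ of these sides are not small. Each side that is not small has at least $s/2+1$ vertices. Hence
\[
k+s-m=|H_m|\ge2h+(d+3)s/2.
\]
Since $k-m-2h=3d-a+2$, this says that $3d-a+2\ge(d+1)s/2\ge3d+3$, a contradiction. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:main}}. Let $G$ be $\ell$-critically $k$-connected, let $n=|G|$, and let $s=n-k\ge3$. Suppose on the contrary that $7\ell\ge3k+3$. By Theorem \ref{thm:slater}, we have $k\ge2\ell$. If $k=2\ell$ then $\ell\ge3$, and Theorem \ref{thm:even} gives $s=2$, which is not the case. So $k=2\ell+1+d$ for some $d\ge0$. Our assumption now reads $\ell\ge3d+6$, and thus $k\ge7d+13$.

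Let $H$ be the complement of $G$ and let $\tau=\tau_s(H)$. By Lemma \ref{lem:comp}, $H\in\mathcal H_s$ and $\tau\ge\ell+1$. Hence $7\tau\ge3k+10$, and Lemma \ref{lem:six} implies $s\le5$.

If $s=3$ then $7\tau\ge3n+1$, contrary to Lemma \ref{lem:three}. If $s=4$ then Lemma \ref{lem:four} gives $3n-2\le273n/95$, and thus $n\le15$. If $s=5$ then Lemma \ref{lem:five} gives $3n-5\le321n/119$, and thus $n\le16$. In the last two cases this contradicts $n=k+s\ge17$. Therefore $7\ell\le3k+2$.

Finally, let $k\ge2$. By Lemma \ref{lem:three}, there exists $H\in\mathcal H_3$ on $k+3$ vertices with $\tau_3(H)=\lfloor(3k+2)/7\rfloor+1$. By Lemma \ref{lem:comp}, its complement is $\lfloor(3k+2)/7\rfloor$-critically $k$-connected. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:odd}}. By Theorem \ref{thm:main}, we only need to consider graphs with $k+1$ or $k+2$ vertices. The only $k$-connected graph on $k+1$ vertices is $K_{k+1}$. A graph belongs to $\mathcal H_2$ if and only if its edges form a matching, and then $\tau_2$ is its number of edges. So the first statement follows from Lemma \ref{lem:comp}. If $k=2\ell+1$ and $\ell\ge6$, then $3k\le7\ell-3$ and every matching of $K_{k+2}$ has at most $\ell+1$ edges. This gives the second statement. \qed

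\end{document}
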